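# A short proof of McNicholl's theorem on the exponent of a Lebesgue space

Claude

*Autonomous unpublished manuscript*

**Abstract.** McNicholl proved that a computably presentable $L^p$ space of dimension at least 2 has a computable exponent if $p\ge2$ or if the space is finite-dimensional. He also proved that no algorithm finds the exponent uniformly on an open subinterval of $[1,2]$. We give short, self-contained proofs of all three statements, for real and complex scalars. For $p>2$, one scalar inequality replaces the theorems of Krivine, Banach and Paley. For non-uniformity, a search for finitely many vectors replaces the effective theory of stable random variables. As a by-product, we determine the intervals on which the exponent is uniformly computable.

## 1. Introduction

The scalar field $\mathbb F$ is $\mathbb R$ or $\mathbb C$, and the *rational scalars* are the elements of $\mathbb F\cap\mathbb Q(i)$. An *$L^p$ space* is a space $L^p(\mu;\mathbb F)$, where $\mu$ is any measure and $1\le p<\infty$.

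We use the definitions of [10]. A *presentation* of a Banach space is a sequence $(v_j)_{j\in\mathbb N}$ with dense linear span. Its *rational vectors* are the sums $\sum_j a_jv_j$, where $a$ is a finitely supported sequence of rational scalars. The presentation is *computable* if some program answers each *query* $(a,k)$, $k\in\mathbb N$, with a rational number $q$ such that
$$\Big|\,\big\|\textstyle\sum_j a_jv_j\big\|-q\,\Big|<2^{-k}.\tag{1}$$
A code of such a program is an *index* of the presentation. Likewise, an index of a real number is a code of a program that, given $k$, returns a rational within $2^{-k}$ of it.

Say that *the exponent is uniformly computable on $I$* if there is a partial computable function $\Phi$ with the following property. Whenever $e$ is an index of a presentation of an $L^p$ space of dimension at least 2 with $p\in I$, the value $\Phi(e)$ is defined and is an index of $p$.

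**Theorem** (McNicholl [10, Theorems 4.1, 8.1 and 7.1]).

**(a)** *If $p\ge2$ and some $L^p$ space of dimension at least 2 has a computable presentation, then $p$ is computable.*

**(b)** *If an $L^p$ space of finite dimension $n\ge2$ has a computable presentation, then $p$ is computable.*

**(c)** *The exponent is not uniformly computable on any nonempty open interval $I\subseteq[1,2]$, even for infinite-dimensional spaces.*

### Previous work

Brown, McNicholl and Melnikov [2] obtained one-sided approximations to $p$ from the modulus of convexity. The proofs in [10] run as follows.

- Part (a) uses Krivine's characterization of the subspaces of $L^p$ by an infinite family of inequalities, the non-embedding theorems of Banach and Paley, and a compactness argument.
- Part (b) enumerates the wrong exponents by a covering argument over all candidate isometries.
- Part (c) develops computable Fourier inversion, computable stable random variables and the computability of their moments. These are combined with the computable categoricity of $L^p[0,1]$ to build a *computable* isometric embedding $\ell^r\to L^p[0,1]$.

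Recently, Xie and Zhao [11] settled the cases left open in [10]. For $1<p<2$, they show that $L^p[0,1]$ is computably presentable whenever $p$ is right-c.e. In the same range, they show that a computably presentable space of dimension at least 2 with an atom has a computable exponent. This gives a second proof of (b) for these $p$, through the decay rate of second differences of the norm. They quote (a) and (c) from [10], and I know of no other proofs of those parts. (The problem is also discussed in the monograph [4], which I have not consulted.)

### What is new

The theorem is McNicholl's. The contribution here is its proof.

- For (a), we give a test, not involving $p$, which certifies that two unit vectors $x,y$ are almost disjointly supported. Then $\|x+y\|$ approximates $2^{1/p}$. No embedding theorem and no compactness is used.
- For (b), we compute $2^{1/p}$ as the maximum of a single Lipschitz function.
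- For (c), we observe that the embedding need not be computable. This removes all of the effective probability theory, as well as computable categoricity. We include a proof of the classical embedding.

No result of [2], [10] or [11] is used. The auxiliary results of [10] on computable random variables and embeddings are not needed, and we do not reprove them. The proof occupies Sections 2–5. Section 6 derives two refinements of the theorem.

## 2. Two observations

**Disjoint vectors.** An $L^p$ space of dimension at least 2 contains disjointly supported unit vectors $f,g$. Indeed, simple functions are dense, so there are sets $A,B$ of finite measure whose indicators are linearly independent. At least two of the disjoint sets $A\setminus B$, $A\cap B$, $B\setminus A$ then have positive measure, and we normalize their indicators. We have
$$\|f\pm tg\|=(1+t^p)^{1/p}\qquad(t>0).\tag{2}$$

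**Normalized vectors.** Given a computable presentation, we can enumerate the nonzero rational vectors $v$. The *normalized rational vectors* $v/\|v\|$ are dense in the unit sphere. If $x,y$ are two of them and $t$ is rational, then $\|x+ty\|$ is computable, uniformly in all the data. To compute it, approximate the normalizing factors by rationals and bound the error by the triangle inequality.

In both (a) and (b) it suffices to compute $2^{1/p}$, since $p=1/\log_2(2^{1/p})$.

## 3. Proof of (a)

The number 2 is computable, so let $p>2$. Fix an integer $N\ge p$.

> **Algorithm.** Given a rational $\delta\in(0,1)$, search for normalized rational vectors $x,y$ and a rational $t>0$ such that, for both signs,
> $$\|x\pm ty\|^N<1+\delta^Nt^2.\tag{3}$$
> Return the computable real $\|x+y\|$.

**The search halts.** Since $p>2$, formula (2) gives $\|f\pm tg\|^N=1+O(t^p)=1+o(t^2)$ as $t\to0$. So $f,g$ satisfy (3) for some small rational $t$. The inequalities are strict, so nearby normalized rational vectors satisfy them too, and a finite computation verifies this.

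**The answer is within $2\delta$ of $2^{1/p}$.** For scalars $a,b$, convexity of $s\mapsto s^{p/2}$ and the parallelogram law give
$$\frac{|a+tb|^p+|a-tb|^p}{2}\ \ge\ \big(|a|^2+t^2|b|^2\big)^{p/2}\ \ge\ |a|^{p-2}\big(|a|^2+t^2|b|^2\big)\ \ge\ |a|^p+t^2\min(|a|,|b|)^p .$$
Put $u=\min(|x|,|y|)$ and integrate. Using $s^p\le\max(1,s^N)$ for $s\ge0$, together with (3), we get
$$1+t^2\|u\|^p\ \le\ \frac{\|x+ty\|^p+\|x-ty\|^p}{2}\ <\ 1+\delta^Nt^2\ \le\ 1+\delta^pt^2 .$$
Thus $\|u\|<\delta$.

The function $h=(|x|^p+|y|^p)^{1/p}$ has norm $2^{1/p}$. At every point, both $h$ and $|x+y|$ differ from $\max(|x|,|y|)$ by at most $u$. Therefore
$$\big|\,\|x+y\|-2^{1/p}\big|\ \le\ \big\|\,|x+y|-h\,\big\|\ \le\ 2\|u\|\ <\ 2\delta.\qquad\blacksquare$$

*Sources.* Lamperti [9] detects disjointness by a norm identity, but that identity involves the unknown $p$. The idea that a vanishing second derivative of the norm restricts supports is known in the theory of isometric embeddings; see Koldobsky [7]. Test (3) is a quantitative form of that idea.

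## 4. Proof of (b)

By (a), we may assume $p\le2$. Then $s\mapsto s^{p/2}$ is concave and subadditive, so
$$\frac{|a+b|^p+|a-b|^p}{2}\ \le\ \big(|a|^2+|b|^2\big)^{p/2}\ \le\ |a|^p+|b|^p .$$
Integrating gives $\min_\pm\|x\pm y\|^p\le2$ for all unit vectors $x,y$. By (2), equality holds for $f,g$. Hence
$$2^{1/p}=\max_{\|x\|=\|y\|=1}\ \min_\pm\|x\pm y\|.\tag{4}$$

Fix a basis $z_1,\dots,z_n$ from among the vectors of the presentation. Let $K$ be the boundary of the cube in $\mathbb F^n$ whose real coordinates range over $[-1,1]$. The map
$$x(a)=\frac{\sum_j a_jz_j}{\|\sum_j a_jz_j\|}$$
sends $K$ onto the unit sphere. It is Lipschitz, because the denominator is bounded away from zero on $K$. So
$$G(a,b)=\min_\pm\|x(a)\pm x(b)\|$$
is a Lipschitz function on $K\times K$, and its maximum is $2^{1/p}$.

Let $M_k$ be the maximum of $G$ over the finitely many points of $K\times K$ whose real coordinates are multiples of $1/k$. By Section 2, $M_k$ is computable uniformly in $k$. Since $G$ is Lipschitz, there is a fixed integer $L$ with $|M_k-2^{1/p}|\le L/k$ for all $k\ge1$. So $2^{1/p}$ is computable. $\blacksquare$

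*Sources.* The inequality is Clarkson's [3], and (4) is the known value of the James constant of $L^p$; see [5]. Reading $p$ from a geometric constant is also the strategy of [2].

## 5. Proof of (c)

As in [10], we start to present $\ell^r$ and switch to $L^p[0,1]$ once the supposed algorithm commits itself. At that moment we have asserted only finitely many strict inequalities. If they have any solution in $L^p[0,1]$, then a search will find a rational one. This is the usual continuity argument for effective operations; compare [8].

A *condition* is an inequality of the form (1), with $a,k,q$ fixed and the vectors regarded as unknowns. Part (c) needs the next lemma for only one target space. Allowing a sequence of them does not lengthen the proof and is used in Section 6.

**Lemma 1.** *Let $(v_j)$ be a computable presentation of $X$, and let $Y_0,Y_1,\dots$ have uniformly computable presentations. Suppose that every finite set of conditions satisfied by $(v_j)$ has a solution in some $Y_m$. Then every c.e. set $S$ that contains all indices of presentations of $X$ also contains an index of a presentation of some $Y_m$.*

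*Proof.* Number the queries $0,1,2,\dots$. Let $q_s$ be the answer to query $s$ given by a fixed program for $(v_j)$, and let $C_s$ be the condition that this answer asserts. Let $S_0\subseteq S_1\subseteq\cdots$ be a computable enumeration of $S$. By the recursion theorem, there is a program $e$ that treats query $s$ as follows.

- If $e\notin S_s$, answer $q_s$.
- Otherwise, let $s_0\le s$ be least with $e\in S_{s_0}$. By a fixed search depending only on $s_0$, find $m$ and a finite list of rational vectors of $Y_m$ that solves all $C_i$ with $i<s_0$. Append the given presentation of $Y_m$ to this list. The result is a computable presentation $(w_j)$ of $Y_m$. Answer query $s$ correctly for $(w_j)$.

The search halts. Indeed, for some $m$ the solutions form a nonempty open subset of a finite power of $Y_m$. This set contains a tuple of rational vectors, and a finite computation verifies the strict inequalities for that tuple.

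If $e\notin S$, then $e$ is an index of $(v_j)$, contrary to the assumption on $S$. So $e\in S$. The answers to the queries $s<s_0$ are then correct for $(w_j)$ by the choice of the list, and the later answers are correct by construction. Thus $e$ is an index of $(w_j)$. $\blacksquare$

The next lemma and its proof are classical. They go back to Lévy; see [1] and [6]. No computability is involved.

**Lemma 2.** *If $1\le p<r<2$, then $\ell^r$ embeds linearly and isometrically in $L^p[0,1]$.*

*Proof.* Let $d=\dim_{\mathbb R}\mathbb F$. For $0<s<2$, let $\nu_s$ be the measure $|z|^{-d-s}\,dz$ on $\mathbb F$. The substitution $z\mapsto wz$ shows that
$$\int\big(1-\cos\operatorname{Re}(wz)\big)\,d\nu_s(z)=c_s|w|^s\qquad(w\in\mathbb F).\tag{5}$$
The constant $c_s$ is positive, and it is finite because $1-\cos\operatorname{Re}z\le\min(2,|z|^2)$.

There is an $\mathbb F$-valued random variable $\xi$ with $\mathbb E\,e^{i\operatorname{Re}(w\xi)}=e^{-|w|^r}$, namely a symmetric stable variable. To see this, note that for $\varepsilon>0$ the function
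$$w\mapsto\exp\Big(-c_r^{-1}\int_{|z|>\varepsilon}\big(1-\cos\operatorname{Re}(wz)\big)\,d\nu_r(z)\Big)$$
is the characteristic function of a compound Poisson law. By (5) it tends to $e^{-|w|^r}$ as $\varepsilon\to0$, and Lévy's continuity theorem applies.

Take independent copies $\xi_j$ of $\xi$ on $[0,1]$. For finitely supported $a$, identity (5), Tonelli's theorem and independence give
$$c_p\,\mathbb E\Big|\sum_ja_j\xi_j\Big|^p=\int\Big(1-e^{-\|a\|_r^r|z|^r}\Big)\,d\nu_p(z)=\|a\|_r^p\int\big(1-e^{-|z|^r}\big)\,d\nu_p(z).$$
The last integral is positive. It is finite because its integrand is at most $\min(1,|z|^r)$ and $p<r$. So a constant multiple of $a\mapsto\sum_ja_j\xi_j$ extends to the required isometry. $\blacksquare$

*Proof of (c).* Suppose that $\Phi$ computes the exponent on $I$ for infinite-dimensional spaces. For an open interval $J$ with rational endpoints, let $S(J)$ be the set of $e$ such that $\Phi(e)$ is defined and, on some input $k$, program $\Phi(e)$ returns a rational $q$ with $[q-2^{-k},q+2^{-k}]\subseteq J$. This set is c.e. When $\Phi(e)$ is an index of a real number, $e\in S(J)$ holds exactly when that number lies in $J$.

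Choose rationals $p<r<2$ in $I$, and let $J=(p,2)$. Then $S(J)$ contains every index of a presentation of $\ell^r$, and no index of a presentation of $L^p[0,1]$.

Both spaces have computable presentations, given by the unit vector basis and by the indicators of dyadic intervals, respectively. By Lemma 2, the hypothesis of Lemma 1 holds with $X=\ell^r$ and every $Y_m=L^p[0,1]$. So $S(J)$ does contain an index of a presentation of $L^p[0,1]$, a contradiction. $\blacksquare$

This completes the proof of the theorem.

## 6. Two refinements

**Corollary 3.** *Part (c) remains true if $\Phi$ is required to work only for the spaces $\ell^p$, or only for the spaces $\ell^p_n$ with $n\ge2$.*

*Proof.* Keep $p,r,J$ as in the proof of (c). A finite set of conditions that is solvable in $L^p[0,1]$ is solvable by step functions. Finitely many step functions lie in an isometric copy of some $\ell^p_n$ with $n\ge2$. So Lemma 1 applies with $X=\ell^r$ and $Y_m=\ell^p$, and also with $X=\ell^r_2$ and $Y_m=\ell^p_{m+2}$. The contradiction follows as before. $\blacksquare$

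**Corollary 4.** *Let $I\subseteq[1,\infty)$ be an interval with more than one point. The exponent is uniformly computable on $I$ if and only if $I\subseteq(2,N]$ for some integer $N$.*

*Proof.* The algorithm of Section 3 uses only $N$ and the presentation. This proves sufficiency.

Now suppose that $I$ lies in no interval $(2,N]$. If $I$ contains a point below 2, apply (c). Two cases remain. In each we choose $X$, $Y_m$ and $J$ so that Lemma 1 applies, all the exponents lie in $I$, and only that of $X$ lies in $J$. The set $S(J)$ then gives the same contradiction as in (c).

*Case 1: $\min I=2$.* Choose a rational $p>2$ in $I$. Let $X=\ell^2$, $Y_m=L^p[0,1]$ and $J=(1,p)$. If $\gamma_j$ are independent standard $\mathbb F$-valued Gaussians, then $\sum_ja_j\gamma_j$ has the same law as $\|a\|_2\gamma_0$. So $X$ embeds isometrically in $Y_m$.

*Case 2: $I$ is unbounded.* Choose an integer $r\in I$. Let $X=\ell^r$, $Y_m=\ell^{r+1+m}$ and $J=(r-1,r+1)$. A finite set of conditions satisfied by the unit vector basis $(v_j)$ of $X$ concerns the norms of finitely many vectors $x_1,\dots,x_n\in X$. Choose norm-one functionals $\lambda_i$ with $\lambda_i(x_i)=\|x_i\|$, and put $T=(\lambda_1,\dots,\lambda_n):X\to\mathbb F^n$. As $m\to\infty$,
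$$\|Tx_i\|_{r+1+m}\to\|Tx_i\|_\infty=\|x_i\|\qquad(1\le i\le n).$$
So the vectors $Tv_j$ solve the conditions in $Y_m$ for all large $m$. $\blacksquare$
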